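\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tractable $f$-divergences Are Approximately Tensorizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kullback-Leibler, $\chi^2$ and Hellinger divergences between product measures are easy to compute because they tensorize, whereas the total variation distance is \#P-hard. We determine which $f$-divergences can be computed on product measures to $b$ bits in time polynomial in $b$ and the input size. The answer depends on the \emph{tensorization rank} of $f$, the least number of complex powers $x^\alpha$ needed to approximate $f$ within $2^{-k}$ on $[2^{-k},2^k]$. If $f$ can be evaluated efficiently and its rank grows polynomially, there is a deterministic polynomial-time algorithm. For every other convex $f$ there is none, under an almost-everywhere, randomized form of the conjecture $\mathrm{FPT}\neq\mathrm{W[2]}$. Unconditionally, the rank determines up to polynomials how many bits two parties must exchange to compose their divergences. For semialgebraic $f$, the problem is solvable in polynomial time if $f$ is real analytic and is \#P-hard otherwise.
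\end{abstract}

\section{Introduction}
Hypothesis testing, minimax lower bounds and privacy accounting all require evaluating an $f$-divergence \cite{csiszar} at a pair of product measures,
\begin{equation}
\label{eq:main}
D_f(P_1\otimes\cdots\otimes P_n\Vert Q_1\otimes\cdots\otimes Q_n).
\end{equation}
This is a sum of exponentially many terms. The usual way around it is to choose a divergence that \emph{tensorizes}, meaning that \eqref{eq:main} is a function of the numbers $D_f(P_i\Vert Q_i)$. Cruz, Calmon and Yu \cite{CCY} proved that there are few choices: the power divergences, and the nonnegative combinations of the Kullback-Leibler (KL) and reverse KL divergences. At the other extreme, \eqref{eq:main} is \#P-hard for the total variation (TV) distance \cite{BGM}.

These results leave open the question that makes tensorization interesting: \emph{for which $f$ can \eqref{eq:main} be computed efficiently?} Failure to tensorize does not imply hardness. A sum of two power divergences is easy to compute but generally does not tensorize, and \cite{CCY} closes by asking for broader classes with good composition properties. Moreover, an algorithm need not follow any composition rule, so no classification of such rules can by itself show that a divergence is intractable.

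\subsection{Contributions and Methods}
We answer this question for all convex $f$, with no smoothness assumption. Call $D_f$ \emph{tractable} if \eqref{eq:main} can be computed to $b$ bits in time polynomial in $b$ and the size of the marginals. Under Hypothesis~D of Section~\ref{sec:prelim}, a form of $\mathrm{FPT}\ne\mathrm{W[2]}$, Theorem~\ref{thm:main} states the following.
\begin{center}
\fbox{\parbox{0.85\linewidth}{An $f$-divergence is tractable if and only if $f$ is polynomial-time computable (up to an affine term) and, for every $k$, is within $2^{-k}$ on $[2^{-k},2^k]$ of a linear combination of $\poly(k)$ complex powers $x^\alpha$.}}
\end{center}
Thus, whenever any efficient algorithm exists, there is one that simply adds up polynomially many tensorizable divergences of complex order. The proof has three parts.
\begin{enumerate}
\item We show that the number of powers needed, which we call the tensorization rank, is polynomially equivalent to the number of significant Fourier coefficients of a windowed version of $t\mapsto f(2^t)$. When there are few of them, they can be found deterministically, and this gives the algorithm.

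\item We show that an algorithm for \eqref{eq:main} can also integrate $f$ against convolutions of arbitrary \emph{complex} measures. It can therefore apply filters to the spectrum of $f$. If the spectrum is large, we hash its frequencies onto the candidate solutions of a search problem and filter out the candidates that are not solutions. This decides Dominating Set and, with Bernoulli factors only, Clique. The reduction needs no information about where the frequencies are. The same filters give an unconditional communication lower bound.

\item We derive explicit criteria. The Jensen-Shannon and Le Cam divergences are tractable. A power-type singularity of $f$ makes the problem \#P-hard, which yields a dichotomy for semialgebraic $f$ that needs no parameterized hypothesis. For general $f$, smoothness is neither necessary nor sufficient for tractability.
\end{enumerate}
The ``only if'' direction is conditional, and a condition of this kind cannot be avoided: the boxed statement itself implies $\mathrm{FPT}\ne\#\mathrm{W[P]}$ (Proposition~\ref{prop:examples}).

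\subsection{Related Work}
\paragraph{Characterizations by composition rules} Exact tensorization was formalized in \cite{CDC} and classified in \cite{CCY}. Mu, Pomatto, Strack and Tamuz \cite{MPST} represent additive divergences that satisfy data processing as mixtures of R\'enyi divergences. These works summarize each factor by one number. We allow arbitrary algorithms and arbitrary interactive protocols.

\paragraph{Complexity of particular divergences} The closest hardness results concern TV \cite{BGM} and the optimal composition of differential privacy \cite{MV}. The proof in \cite{BGM} isolates the kink of $|x-1|$ by taking a difference of two TV distances, and Proposition~\ref{prop:singular} develops that idea. Approximation schemes with running time polynomial in $1/\epsilon$ are known for TV between product measures \cite{FGJW,FLL,ABG} and for several $f$-divergences between Ising models \cite{FF}. We study time polynomial in $\log(1/\epsilon)$, which for TV is equivalent to exact computation. We know of no earlier classification over all $f$.

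\paragraph{Expansions in exponentials} It is well known that a short exponential sum makes the expectation of a function of an independent sum easy to evaluate. Li and Deshpande \cite{LD} use this for expected utility, Fourier methods are standard in privacy accounting \cite{KJH,ZDW}, and the computational benefit of Gevrey regularity is studied in \cite{KMRZ}. Our algorithm combines this principle with the sparse Fourier techniques of \cite{Iwen,LWC}. The main contribution of this paper is the converse, that the principle accounts for every tractable case.

\paragraph{Hardness assumptions} Using a parameterized hypothesis to classify ordinary polynomial-time solvability follows Grohe \cite{Grohe}. Our reduction also uses hashing in the spirit of \cite{VV} and a quantitative form of polynomial identity testing \cite{Schwartz}. We do not use the Exponential Time Hypothesis. See \cite{afterETH} for its recent refutation, which leaves $\mathrm{FPT}\ne\mathrm{W[1]}$ open.

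\section{Preliminaries}
\label{sec:prelim}
Throughout, $f:(0,\infty)\to\mathbb R$ is convex and $f(1)=0$. Alphabets are finite and all probabilities are positive, so
\[
D_f(P\Vert Q)=\E_Q f(X),\qquad X=P/Q.
\]
Subtracting $f(2)(x-1)$ from $f$ does not change $D_f$. We call $f$ \emph{normalized} if $f(2)=0$, and assume this except when displaying examples. We write $\log=\log_2$, $\e(u)=\exp(2\pi\ii u)$, $\mathbb T=\mathbb R/\mathbb Z$ and $I_k=[2^{-k},2^k]$. The symbol $\poly$ denotes a polynomial that may depend on $f$. Precision and range parameters are given to algorithms in unary.

\begin{definition}
The input of $\Prod(f)$ consists of pairs $(P_i,Q_i)_{i\le n}$ of rational probability vectors and an integer $b$. The output is a rational number within $2^{-b}$ of \eqref{eq:main}. The problem $\Bern(f)$ is the restriction of $\Prod(f)$ to binary alphabets.
\end{definition}

We say that $f$ is \emph{polynomial-time computable} if $f(x)$ can be found within $2^{-b}$ in polynomial time from $b$ and a rational $x$. We say that $f$ has \emph{moderate growth} if $|f|\le 2^{\poly(k)}$ on $I_k$. By convexity, the first property implies the second, and the second implies that $f$ is $2^{\poly(k)}$-Lipschitz on $I_k$.

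\begin{definition}[Tensorization rank]
For $k\ge1$, let $R_f(k)$ be the least $R$ for which there are $d_1,\dots,d_R\in\mathbb C$ and $\alpha_1,\dots,\alpha_R\in\mathbb C$ with
\[
\Big|f(x)-\sum_{j=1}^R d_jx^{\alpha_j}\Big|\le 2^{-k},\qquad x\in I_k.
\]
\end{definition}

Such an approximation is a composition rule. If the likelihood ratio of the product lies in $I_k$, then \eqref{eq:main} is within $2^{-k}$ of $\sum_j d_j\prod_i\E_{Q_i}X_i^{\alpha_j}$, where $X_i=P_i/Q_i$. Each factor is thus summarized by $R_f(k)$ numbers, and summaries multiply coordinatewise.

\begin{remark}
Normalization changes the rank by at most two. Since $(x^\epsilon-1)/\epsilon\to\ln x$ uniformly on $I_k$, every tensorizable divergence in the list of \cite{CCY} has $R_f\le4$. Unlike that list, the class of divergences of polynomially bounded rank is closed under addition.
\end{remark}

\begin{definition}[Communication cost]
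Alice holds $(P_1,Q_1)$ and Bob holds $(P_2,Q_2)$. The alphabets are arbitrary finite sets, and both likelihood ratios take values in $I_k$. Let $C_f(k)$ be the least number of bits exchanged by a public-coin protocol that outputs $D_f(P_1\otimes P_2\Vert Q_1\otimes Q_2)$ within $2^{-k}$ with probability at least $2/3$.
\end{definition}

An instance of Dominating Set or Clique is a graph with $N$ vertices and an integer $r\le N$. The question is whether there is a dominating set of size at most $r$, or a clique of size $r$. These problems are complete for W[2] and W[1], respectively \cite{FG}.

\medskip\noindent\textbf{Hypothesis D.} \emph{For every randomized polynomial-time algorithm there is an $r$ such that, for all large $N$, the algorithm errs with probability greater than $1/3$ on some Dominating Set instance with parameters $(N,r)$.}

\smallskip\noindent\textbf{Hypothesis C.} \emph{The same holds for Clique.}\medskip

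Replacing ``all large $N$'' by ``infinitely many $N$'' gives, up to uniformity in $r$, the usual conjectures that these problems have no randomized fixed-parameter algorithm. We use the almost-everywhere form because the rank of an arbitrary $f$ may be large only at a sparse set of scales.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Divergence}&\textbf{Generator}&\textbf{Complexity on products}\\
\midrule
KL, power divergences&$x\ln x$,\quad $c(x^\alpha-1)$&polynomial (classical)\\
Jensen-Shannon&$x\ln x-(1+x)\ln\frac{1+x}{2}$&polynomial\\
Le Cam&$(x-1)^2/(x+1)$&polynomial\\
Vajda, $p\ge1$&$|x-1|^p$&polynomial if $p\in2\mathbb Z$, otherwise \#P-hard\\
Matusita, $p\ge 1$&$|x^{1/p}-1|^p$&polynomial if $p\in2\mathbb Z$, otherwise \#P-hard\\
TV, hockey-stick ($\lambda\ge1$)&$(x-\lambda)_+$&\#P-hard (for TV, \cite{BGM})\\
\bottomrule
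\end{tabular}
\caption{Consequences of Section~\ref{sec:char}. All parameters are fixed rationals.}
\label{tab}
\end{table}

\section{Divergences of Small Rank}
In this section we replace the rank, which is a minimum over unknown exponents, by a count of Fourier coefficients. We then show that a small count gives an algorithm. We assume throughout that $f$ has moderate growth.

Let $\zeta(t)=e^{-1/t}$ for $t>0$ and $\zeta(t)=0$ otherwise. Fix the cutoff
\[
w(u)=\frac{\zeta(\frac14-u^2)}{\zeta(\frac14-u^2)+\zeta(u^2-\frac1{16})}.
\]
It is even, takes values in $[0,1]$, equals $1$ for $|u|\le\frac14$ and vanishes for $|u|\ge\frac12$. It is polynomial-time computable and, like $\zeta$, has Gevrey order two: $\|w^{(m)}\|_\infty\le C^{m+1}(m!)^2$ for all $m$. The next lemma, proved in Appendix~\ref{app:fourier}, lets us treat $w$ as a short trigonometric polynomial.

\begin{lemma}
\label{lem:cutoff}
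Given integers $\Lambda,K\ge1$, one can compute in time $\poly(\Lambda,K)$ a trigonometric polynomial $W(u)=\sum_{|l|\le L}\omega_l\,\e(lu/\Lambda)$, with $L=O(\Lambda K^2)$ and $\omega_l\in\mathbb Q(\ii)$, that is uniformly within $2^{-K}$ of $\sum_{m\in\mathbb Z}w(u-m\Lambda)$.
\end{lemma}

\begin{definition}[Spectrum]
Define the $1$-periodic function $g_k$ and its Fourier coefficients $c_j=c_j(k)$ by
\[
g_k(u)=\sum_{m\in\mathbb Z}w(u-m)f\big(2^{4k(u-m)}\big)=\sum_{j\in\mathbb Z}c_j\,\e(ju).
\]
The \emph{spectrum} of $f$ at range $k$ and precision $B$ is $\cS(k,B)=\{j:|c_j(k)|>2^{-B}\}$.
\end{definition}

By construction,
\begin{equation}
\label{eq:fg}
f(x)=g_k\Big(\frac{\log x}{4k}\Big),\qquad x\in I_k.
\end{equation}
Since $f'$ is monotone and bounded by $2^{\poly(k)}$ on $I_{2k}$, the derivative of $g_k$ has total variation at most $2^{\poly(k)}$ over a period. Hence there is a polynomial $a=a(k)$, with positive integer coefficients, such that
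\begin{equation}
\label{eq:decay}
|c_j|\le\frac{2^{a}}{1+j^2}.
\end{equation}
In particular, $\sum_j|c_j|\le2^{a+2}$, every $j\in\cS(k,B)$ satisfies $|j|\le 2^{a+B}$, and
\begin{equation}
\label{eq:tail}
\sum_{j\notin\cS(k,B)}|c_j|\le2^{-B}+2\int_0^\infty\min\{2^{-B},2^at^{-2}\}\,dt\le5\cdot2^{(a-B)/2}.
\end{equation}

\begin{lemma}
\label{lem:rank}
There is a polynomial $p$ such that, for all $k,B\ge1$,
\[
R_f(k)\le|\cS(k,a(k)+2k+6)|\qquad\text{and}\qquad|\cS(k,B)|\le p(k+B)\,R_f(p(k+B)).
\]
\end{lemma}
\begin{IEEEproof}
The first inequality follows from \eqref{eq:fg} and \eqref{eq:tail}, because $\e(j\log x/(4k))$ is a power of $x$.

For the second, note that for $|y|\le1$,
\[
g_k(y)=\sum_{m=-1}^1w(y-m)f\big(2^{4k(y-m)}\big),
\]
and that $|y-m|\le2$ in this sum. Let $K\ge8k$. Replace $w$ by the polynomial of Lemma~\ref{lem:cutoff} with $\Lambda=5$, and replace $f$ by a sum of $R_f(K)$ powers that is within $2^{-K}$ of it on $I_K$. The result is a linear combination $G(y)$ of at most $(2L+1)R_f(K)$ exponentials $e^{\lambda y}$. On $[-1,1]$ it satisfies $|G-g_k|\le3\cdot2^{-K}(2+\max_{I_{8k}}|f|)$, which is at most $2^{-B}$ for some $K=\poly(k+B)$.

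On $L^2[0,1]$, the integral operator with kernel $g_k(u-v)$ has singular values $|c_j|$. The operator with kernel $G(u-v)$ has rank at most $(2L+1)R_f(K)$, and the two differ by at most $2^{-B}$ in norm. So at most $(2L+1)R_f(K)$ of the $|c_j|$ exceed $2^{-B}$.
\end{IEEEproof}

A small spectrum may contain exponentially large frequencies, so it cannot be found by enumeration. We find it by aliasing modulo primes; the proof is in Appendix~\ref{app:fourier}.

\begin{lemma}
\label{lem:recover}
Suppose that $f$ is polynomial-time computable and $R_f$ is polynomially bounded. Given $k$ and $b$, one can deterministically compute in polynomial time a finitely supported sequence $(\tilde c_j)$ with $\sum_j|\tilde c_j-c_j(k)|\le2^{-b-1}$.
\end{lemma}

\begin{theorem}
\label{thm:alg}
If $f$ is polynomial-time computable and $R_f$ is polynomially bounded, then $\Prod(f)$ has a deterministic polynomial-time algorithm.
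\end{theorem}
\begin{IEEEproof}
Let $k$ be the length of the input, so that $\prod_iX_i\in I_k$. By \eqref{eq:fg} and independence, \eqref{eq:main} equals
\[
\sum_jc_j\prod_{i=1}^n\E_{Q_i}\,\e\Big(\frac{j\log X_i}{4k}\Big).
\]
Each product has modulus at most one, so replacing $c_j$ by $\tilde c_j$ costs at most $2^{-b-1}$. There remain polynomially many terms, each with an index $j$ of polynomial bit length. We evaluate them numerically.
\end{IEEEproof}

\section{Divergences of Large Rank}
In this section we show that a large spectrum can be used to solve hard problems. The input of $\Prod(f)$ is constrained, since a likelihood ratio has a positive law with mean one. We first remove these constraints. We then use the resulting freedom to test whether a filter annihilates the spectrum, and finally design filters that encode graphs.

Call a measure \emph{explicit} if it is given by a finite list of rational atoms with weights in $\mathbb Q(\ii)$. For measures on $(0,\infty)$, write $\langle f,\nu\rangle=\int f\,d\nu$ and let $\circledast$ denote multiplicative convolution. A \emph{ratio law} is a finitely supported probability measure $\pi$ on $(0,\infty)$ with mean one. It is the law of $P/Q$ under $Q$ for $Q(x)=\pi(x)$ and $P(x)=x\pi(x)$. Thus $\Prod(f)$ evaluates $\langle f,\pi_1\circledast\cdots\circledast\pi_n\rangle$ for explicit ratio laws, and $\Bern(f)$ does so when each has at most two atoms.

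Let $\beta_x$ be the ratio law on $\{x,2\}$ if $x\le1$, and on $\{x,\frac12\}$ if $x>1$. A direct calculation gives
\begin{equation}
\label{eq:sigma}
\sigma_x\coloneqq\delta_x-(x-1)(\delta_2-\delta_1)=
\begin{cases}
(2-x)\beta_x+(x-1)\delta_1,&x\le1,\\
(2x-1)\beta_x-3(x-1)\beta_{1/2}+(x-1)\delta_1,&x>1.
\end{cases}
\end{equation}
So $\sigma_x$ is a linear combination of ratio laws with at most two atoms.

\begin{lemma}
\label{lem:sim}
Let $f$ be any normalized generator. Given explicit measures $\nu_1,\dots,\nu_n$ on $(0,\infty)$ and $b$, one can compute $\langle f,\nu_1\circledast\cdots\circledast\nu_n\rangle$ within $2^{-b}$ in polynomial time with an oracle for $\Prod(f)$. If each $\nu_i$ has at most two atoms, an oracle for $\Bern(f)$ suffices. In particular, $f$ is polynomial-time computable with either oracle.
\end{lemma}
\begin{IEEEproof}
We write the target as an exact linear combination of polynomially many oracle values, with coefficients of polynomial bit length. It then suffices to query the oracle at precision $b$ plus a polynomial.

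Since $f(1)=f(2)=0$, we have $f(y)=\langle f,\sigma_y\rangle$, which is such a combination by \eqref{eq:sigma}.

Suppose next that all weights are positive. Rescaling the mass and the atoms of each $\nu_i$ turns it into a ratio law $\pi_i$. It remains to integrate $f$ against $\delta_y\circledast\pi_1\circledast\cdots\circledast\pi_n$ for a rational $y$. Put $\kappa_i=\delta_y\circledast(\pi_i-\delta_1)$. Telescoping gives
\[
\delta_y\circledast\pi_1\circledast\cdots\circledast\pi_n=\delta_y+\sum_{i=1}^n\kappa_i\circledast\pi_{i+1}\circledast\cdots\circledast\pi_n.
\]
The measure $\kappa_i$ has mass zero and first moment zero. Hence $\kappa_i=\int\sigma_x\,d\kappa_i(x)$, a combination of ratio laws with at most two atoms. Every term is therefore available from the oracle.

For complex weights, choose an integer $A$ larger than the modulus of every weight. Replace each weight $s+\ii t$ by
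\[
(A+s)+(A+t)z+Az^2+Az^3.
\]
This is positive for $z>0$ and equals $s+\ii t$ at $z=\ii$. The target becomes a polynomial in $z$ of degree at most $3n$. Its values at $z=1,\dots,3n+1$ fall under the positive case, and Lagrange interpolation gives its value at $z=\ii$.
\end{IEEEproof}

For the rest of this section $f$ has moderate growth. For a measure $\theta$ on $\mathbb T$, represented on $[0,1)$, put $\hat\theta(j)=\int\e(ju)\,d\theta(u)$. A \emph{filter} is a function $\Psi=\hat\theta_1\cdots\hat\theta_n$ on $\mathbb Z$, specified by explicit measures $\theta_i$. It is \emph{binary} if each $\theta_i$ has at most two atoms. In the next two lemmas the oracle is $\Prod(f)$ in general and $\Bern(f)$ for binary filters.

\begin{lemma}
\label{lem:filter}
Given $k$, $b$ and a filter $\Psi$, one can compute $\sum_jc_j(k)\Psi(j)$ within $2^{-b}$ in polynomial time with the oracle.
\end{lemma}
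\begin{IEEEproof}
The sum equals $\int g_k(u_1+\dots+u_n)\,d\theta_1\cdots d\theta_n$. For $0\le U\le n$, only the terms $0\le m\le n$ contribute to the definition of $g_k(U)$. In these terms, replace $w$ by the polynomial of Lemma~\ref{lem:cutoff} with $\Lambda=2n+1$. The sum becomes
\begin{equation}
\label{eq:unfold}
\sum_{m=0}^n\sum_{|l|\le L}\omega_l\,\e(-lm/\Lambda)\,\big\langle f,\ \delta_{2^{-4km}}\circledast\nu_{1,l}\circledast\cdots\circledast\nu_{n,l}\big\rangle,
\end{equation}
where $\nu_{i,l}$ puts weight $\theta_i(u)\e(lu/\Lambda)$ at the point $2^{4ku}$. The error is at most
\[
(n+1)\,2^{-K}\max_{I_{4kn}}|f|\;\prod_i\|\theta_i\|,
\]
where $\|\cdot\|$ is the total mass of the absolute value. So a polynomially large $K$ suffices. On $I_{4kn+1}$, both $|f|$ and its Lipschitz constant are at most $2^{\poly(kn)}$. We may therefore round all atoms and weights to polynomially many bits and apply Lemma~\ref{lem:sim}.
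\end{IEEEproof}

The terms $c_j\Psi(j)$ may cancel. Shifting the filter at random does not prevent this, because the filtered function may be concentrated on an exponentially small set. We instead test exponentially many shifts at once.

\begin{lemma}
\label{lem:test}
Given $k,B,E\ge1$, there are an integer $K=\poly(k+B+E)$ and a randomized polynomial-time oracle test with the following behavior on filters with $\sup|\Psi|\le2^E$.
\begin{enumerate}
\item If $\sup|\Psi|\le2^{-K}$, the test rejects.
\item If $|\Psi(j_0)|\ge\frac12$ for some $j_0\in\cS(k,B)$, the test accepts with probability at least $9/10$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $D=a+B+E+5$, $T=10D$ and $\epsilon=2^{-B-2}(3T)^{-D}$. Define
\[
H(z)=\sum_jc_j\Psi(j)\prod_{l=1}^D\big(1+z_l\,\e(j2^{-l})\big).
\]
Draw $z_1,\dots,z_D$ independently and uniformly from $\{1,\dots,T\}$. The new factors are transforms of measures with two atoms, so Lemma~\ref{lem:filter} gives $H(z)$ within $\epsilon/8$. Accept if the computed value has modulus at least $\epsilon/2$.

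In the first case, $|H(z)|\le2^{a+2-K}(1+T)^D$, which is at most $\epsilon/4$ for a polynomially large $K$.

In the second case, observe that $H$ is multi-affine and that its coefficients are the values of $h(\tau)=\sum_jc_j\Psi(j)\e(j\tau)$ on the grid $2^{-D}\mathbb Z/\mathbb Z$. The average of $h(\tau)\e(-j_0\tau)$ over this grid is $\sum_{j\equiv j_0\ (2^D)}c_j\Psi(j)$. The term $j=j_0$ has modulus greater than $2^{-B-1}$. All other terms have $|j|\ge2^{D-1}$, and by \eqref{eq:decay} they total at most $2^{a+E+3-D}=2^{-B-2}$. So $H$ has a coefficient of modulus at least $2^{-B-2}$.

Now, if $\max\{|s|,|t|\}\ge\mu$, then $|s+tz|<\mu/(3T)$ for at most one $z\in\{1,\dots,T\}$. Indeed, two such values would force $|t|<2\mu/(3T)$ and then $|s|<\mu$. Substitute the variables of $H$ one at a time. Except with probability $1/T$, each substitution reduces the largest coefficient by a factor of at most $3T$. Hence $|H(z)|\ge\epsilon$ with probability at least $1-D/T=9/10$.
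\end{IEEEproof}

Next we spread the unknown spectrum over a torus. We write $\dist$ for the distance on $\mathbb T$.

\begin{lemma}
\label{lem:hash}
Let $M,r\ge1$ be integers, and let $\cS\subset\mathbb Z\cap[-J,J]$ satisfy $|\cS|\ge10M^r$. Draw $\xi_i,t_i$, $i\le r$, independently and uniformly from $2^{-D}\mathbb Z/\mathbb Z$, where $2^D\ge2M(J+1)$. Put $\varphi_i(j)=\xi_ij+t_i\in\mathbb T$. For each $y\in\mathbb T^r$, with probability at least $9/10$ some $j\in\cS$ satisfies $\dist(\varphi_i(j),y_i)\le1/M$ for all $i$.
\end{lemma}
\begin{IEEEproof}
First take $\xi_i,t_i$ uniform on $\mathbb T$. Then the points $\varphi(j)\in\mathbb T^r$ are uniform and pairwise independent. Each is within $1/(2M)$ of $y$ in all coordinates with probability $M^{-r}$. By Chebyshev's inequality, the probability that none is so close is at most $M^r/|\cS|\le1/10$. Rounding $\xi_i$ and $t_i$ down to $D$ bits moves $\varphi_i(j)$ by at most $(J+1)2^{-D}\le1/(2M)$.
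\end{IEEEproof}

\begin{theorem}
\label{thm:reduction}
Let $f$ have moderate growth. There are randomized polynomial-time oracle algorithms that never accept a negative instance and behave as follows on positive instances with parameters $(N,r)$.
\begin{enumerate}
\item With an oracle for $\Prod(f)$, an instance of Dominating Set is accepted with probability at least $4/5$ whenever $R_f(N)\ge10(4N)^r$.
\item With an oracle for $\Bern(f)$, an instance of Clique is accepted with probability at least $4/5$ whenever $R_f(N)\ge10(16N^3)^r$.
\end{enumerate}
The degree of the running time does not depend on $r$.
\end{theorem}
\begin{IEEEproof}
Label the vertices $0,\dots,N-1$. For an integer $\Lambda\ge1$ and $y\in\mathbb T$, let $\chi_{\Lambda,y}(\varphi)=w(\Lambda\dist(\varphi,y))$. This bump equals $1$ within distance $1/(4\Lambda)$ of $y$ and vanishes at distance $1/(2\Lambda)$ or more. We first encode the graph in a function $\Phi$ on $\mathbb T^r$.

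\emph{Dominating Set.} Let $\Gamma(u)$ be the closed neighborhood of $u$. Put $M=4N$ and
\[
\Phi(\varphi)=\prod_{u}\ \sum_{i=1}^r\sum_{v\in\Gamma(u)}\chi_{N,v/N}(\varphi_i).
\]
At most one of the bumps $\chi_{N,v/N}$ is nonzero at $\varphi_i$, so each coordinate selects at most one vertex. If $\Phi(\varphi)\ne0$, the selected vertices dominate the graph. Conversely, if $v_1,\dots,v_r$ dominate the graph, with repetitions allowed, then $\Phi\ge1$ whenever each $\varphi_i$ is within $1/M$ of $v_i/N$.

\emph{Clique.} Put $M=16N^3$ and
\[
\Phi(\varphi)=\prod_{i}\Big(\sum_v\chi_{4N^3,\,v/N^2}(\varphi_i)\Big)\prod_{i<l}\Big(\sum_{(u,v)}\chi_{N^2,\,(u+Nv)/N^2}(\varphi_i+N\varphi_l)\Big),
\]
where $(u,v)$ runs over ordered pairs of adjacent vertices. If the first product is nonzero, each $\varphi_i$ is within $1/(8N^3)$ of a unique point $v_i/N^2$. Then $\varphi_i+N\varphi_l$ is within $1/(4N^2)$ of $(v_i+Nv_l)/N^2$. So the factor indexed by $(i,l)$ is $1$ if $v_i$ and $v_l$ are adjacent, and $0$ otherwise.

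In both cases $\Phi$ is a product of at most $N^2$ factors with values in $[0,N]$, and $\Phi\le N^N$. On a negative instance $\Phi\equiv0$. On a positive instance $\Phi\ge1$ on a box of radius $1/M$.

\emph{The algorithm.} Set $k=N$ and $B=a(N)+2N+6$, so that $|\cS(k,B)|\ge R_f(N)$ by Lemma~\ref{lem:rank}. Draw $\varphi$ as in Lemma~\ref{lem:hash} with $J=2^{a+B}$. Let $K$ be given by Lemma~\ref{lem:test} with $E=N^2+1$. We construct a filter $\Psi$ with
\begin{equation}
\label{eq:approxfilter}
\sup_{j\in\mathbb Z}|\Psi(j)-\Phi(\varphi(j))|\le2^{-K}.
\end{equation}
It suffices to approximate each factor of $\Phi$ to polynomially many bits, uniformly in $j$. By Lemma~\ref{lem:cutoff}, $\chi_{\Lambda,y}(\xi j+t)$ is uniformly close to
\[
\sum_{|l|\le L}\omega_l\,\e(l(t-y))\,\e(l\xi j).
\]
After the coefficients are rounded, this is the transform of an explicit measure with atoms $l\xi\bmod1$. A sum of such transforms is again one, which gives \eqref{eq:approxfilter}.

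For Clique the filter must be binary. Here each factor involves a single value of $\xi$, namely $\xi_i$ or $\xi_i+N\xi_l$. Its approximation is therefore $z^{-L}$ times a polynomial in $z=\e(\xi j)$. Given a polynomial over $\mathbb Q(\ii)$ and $K'$, one can compute in polynomial time linear factors over $\mathbb Q(\ii)$ whose product approximates it with relative error $2^{-K'}$ in the $\ell^1$ norm of the coefficients \cite{Schonhage,Pan}. That norm bounds the error on $|z|=1$. Each linear factor, and $z^{-L}$, is the transform of a measure with at most two atoms, as required.

Finally, run the test of Lemma~\ref{lem:test} on $\Psi$. On a negative instance $\sup|\Psi|\le2^{-K}$, so the test rejects. On a positive instance with $R_f(N)\ge10M^r$, Lemma~\ref{lem:hash} gives, with probability at least $9/10$, some $j_0\in\cS(k,B)$ with $\Phi(\varphi(j_0))\ge1$. Then $|\Psi(j_0)|\ge\frac12$, and the test accepts with probability at least $9/10$.
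\end{IEEEproof}

If two parties each supply one factor of a filter, they can solve set disjointness on the spectrum. This gives the following unconditional result, proved in Appendix~\ref{app:comm}.

\begin{theorem}
\label{thm:comm}
If $f$ has moderate growth, there is a polynomial $p$ such that
\[
C_f(k)\le p(k)\big(1+R_f(p(k))\big)\qquad\text{and}\qquad R_f(k)\le p(k)\big(1+C_f(p(k))\big).
\]
The first bound is attained by a deterministic protocol in which Alice sends one message and Bob announces the answer.
\end{theorem}

\section{Characterization of Tractable $f$-divergences}
\label{sec:char}
We now combine the two directions, and then give criteria that can be read off from a formula for $f$.

\begin{theorem}
\label{thm:main}
Let $f$ be a normalized convex generator. If $\Bern(f)$ has a deterministic polynomial-time algorithm, then $f$ is polynomial-time computable. For polynomial-time computable $f$, consider the following statements.
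\begin{enumerate}
\item[(a)] The tensorization rank $R_f$ is polynomially bounded.
\item[(b)] The communication cost $C_f$ is polynomially bounded.
\item[(c)] $\Prod(f)$ has a deterministic polynomial-time algorithm.
\item[(d)] $\Prod(f)$ has a bounded-error randomized polynomial-time algorithm.
\item[(e)] $\Bern(f)$ has a bounded-error randomized polynomial-time algorithm.
\end{enumerate}
Unconditionally, $\text{(b)}\Leftrightarrow\text{(a)}\Rightarrow\text{(c)}\Rightarrow\text{(d)}\Rightarrow\text{(e)}$. Under Hypothesis~D, statements (a)--(d) are equivalent. Under Hypothesis~C, all five are equivalent.
\end{theorem}
\begin{IEEEproof}
The first assertion is part of Lemma~\ref{lem:sim}. The unconditional implications follow from Theorems~\ref{thm:alg} and~\ref{thm:comm}.

Suppose that (d) holds and (a) fails. Use the algorithm from (d), amplified by taking medians, as the oracle in the first part of Theorem~\ref{thm:reduction}. This gives one randomized polynomial-time algorithm for Dominating Set that is correct with probability at least $2/3$ whenever $R_f(N)\ge10(4N)^r$. Since (a) fails, for every $r$ this inequality holds for infinitely many $N$, contradicting Hypothesis~D. In the same way, the second part of Theorem~\ref{thm:reduction} shows that (e) implies (a) under Hypothesis~C.
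\end{IEEEproof}

\begin{remark}
If $\log R_f(k)/\log k\to\infty$, the algorithm just constructed is correct for every $r$ and all large $N$. For such $f$, hardness needs only the usual form of the hypotheses.
\end{remark}

\begin{remark}
Theorem~\ref{thm:alg} uses independence only to evaluate the characteristic function of the log-likelihood ratio. For two Markov chains with positive rational parameters, this function is a product of transfer matrices. Hence, under Hypothesis~C, any $f$-divergence that is tractable for Bernoulli products is also tractable for Markov chains.
\end{remark}

The remaining results are proved in Appendix~\ref{app:explicit}.

\begin{proposition}
\label{prop:gevrey}
Let $F(t)=f(e^t)$ be smooth. Suppose there are $\sigma\ge1$ and a polynomial $q$ such that
\[
|F^{(m)}(t)|\le2^{q(k)}q(k)^m(m!)^\sigma\qquad\text{for all }k\ge1,\ |t|\le k,\ m\ge0.
\]
Then $R_f$ is polynomially bounded. This holds, in particular, if $f$ extends holomorphically to a sector $|\arg x|<\vartheta$ on which $|f(x)|\le C(|x|^C+|x|^{-C})$.
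\end{proposition}

\begin{proposition}
\label{prop:singular}
Let $x_0>0$ be a polynomial-time computable number and put $F(t)=f(x_0e^t)$. Suppose there are a real $\gamma>0$ and an integer $d>\gamma$ with the following properties.
\begin{enumerate}
\item As $t\to0$, $F(t)=\Pi(t)+\psi(t)+o(|t|^\gamma)$, where $\Pi$ is a polynomial of degree less than $d$ and $\psi(t)=b_+(t)_+^\gamma+b_-(-t)_+^\gamma$ is not a polynomial.
\item On a punctured neighborhood of $0$, $F$ is $C^d$ and $|F^{(d)}(t)|\le|t|^{-C}$ for some $C>0$.
\end{enumerate}
Then $\Bern(f)$ is \#P-hard under deterministic polynomial-time Turing reductions.
\end{proposition}

\begin{corollary}
\label{cor:semi}
Let $f$ be semialgebraic over $\mathbb Q$. If $f$ is real analytic on $(0,\infty)$, then $\Prod(f)$ has a deterministic polynomial-time algorithm. Otherwise, $\Bern(f)$ is \#P-hard.
\end{corollary}

Table~\ref{tab} follows from Proposition~\ref{prop:gevrey} and Corollary~\ref{cor:semi}. Outside such regular classes, smoothness does not decide tractability.

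\begin{proposition}
\label{prop:examples}
In each of the following cases there is a polynomial-time computable convex $f$ with the stated properties.
\begin{enumerate}
\item $f$ has no third derivative at any point, and $\Prod(f)$ is solvable in polynomial time.
\item $f$ is infinitely differentiable, and $\Bern(f)$ is NP-hard under randomized Turing reductions.
\item Assuming $\mathrm{FPT}=\#\mathrm{W[P]}$: the rank $R_f$ is not polynomially bounded, yet $\Prod(f)$ is solvable in polynomial time.
\end{enumerate}
\end{proposition}

The last item shows that the equivalence of (a) and (c) in Theorem~\ref{thm:main} cannot be proved without also proving a separation of parameterized classes.

\section{Conclusion}
Exact tensorization singles out the KL and power divergences \cite{CCY}. Efficient computation permits a much larger class, which includes the Jensen-Shannon divergence. Under Hypothesis~D, however, it permits no new mechanism: every tractable $f$-divergence is, to exponential precision, a short linear combination of power divergences of complex order. For communication, the corresponding statement holds unconditionally.

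Our reductions lose polynomial factors in the number of bits of precision. They therefore do not identify the best exponent of $1/\epsilon$ for an intractable divergence, and it would be interesting to know whether the rank controls that exponent as well. It also remains to find the parameterized statement, between Hypothesis~D and $\mathrm{FPT}\ne\#\mathrm{W[P]}$, to which the classification is equivalent.

\appendices
\section{Fourier Approximation and Recovery}
\label{app:fourier}
\begin{IEEEproof}\textbf{(Lemma~\ref{lem:cutoff})}
Integrating by parts $m$ times and optimizing over $m$ gives $|\hat w(\xi)|\le C\exp(-c\sqrt{|\xi|})$ for the Fourier transform of $w$. The $\Lambda$-periodization of $w$ has Fourier coefficients $\hat w(l/\Lambda)/\Lambda$. The sum of their moduli over $|l|>L$ is at most
\[
2C\int_{L/\Lambda}^\infty e^{-c\sqrt\xi}\,d\xi,
\]
which is below $2^{-K-2}$ for some $L=O(\Lambda K^2)$. The trigonometric interpolant at $2L+1$ equally spaced points has uniform error at most twice this sum. Its coefficients are a discrete Fourier transform of values of $w$, and we compute each within $2^{-K-1}/(2L+1)$.
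\end{IEEEproof}

\begin{IEEEproof}\textbf{(Lemma~\ref{lem:recover})}
Put
\[
B_0=a+2b+10,\qquad J=2^{a+B_0},\qquad\eta=2^{-B_0-8}/J.
\]
Choose $B=\poly(k+b)$, $B\ge B_0$, so that the right side of \eqref{eq:tail} is at most $\eta$. Lemma~\ref{lem:rank} provides a known bound $S=\poly(k+b)$ on $|\cS(k,B)|$. Let $\mathcal P$ consist of the first $2S(a+B+1)+1$ primes.

Say that a prime $p$ \emph{isolates} $j$ if no element of $\cS(k,B)\setminus\{j\}$ is congruent to $j$ modulo $p$. A nonzero integer of modulus at most $2^{a+B+1}$ has at most $a+B+1$ prime divisors. Hence every $j\in[-J,J]$ is isolated by a strict majority of $\mathcal P$.

For $p\in\mathcal P$, each residue $s$ modulo $p$, and $h\in\{0,1/(4J)\}$, compute within $\eta$ the number
\[
A_p(s,h)=\frac1p\sum_{m=0}^{p-1}g_k\Big(h+\frac mp\Big)\e\Big(-\frac{sm}p\Big)=\sum_{l\equiv s\ (p)}c_l\,\e(lh).
\]
This takes polynomial time, since $f$ is polynomial-time computable and $2^{\poly(k)}$-Lipschitz on the relevant range. If $p$ isolates $j$, the computed value of $A_p(j,h)$ is within $2\eta$ of $c_j\e(jh)$.

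For each $(p,s)$ at which both computed values have modulus at least $2^{-B_0-1}$, take the argument of the quotient $A_p(s,1/(4J))/A_p(s,0)$. Multiply it by $2J/\pi$ and round to the nearest integer. Let $\mathcal J$ be the set of resulting integers in $[-J,J]$. It has polynomial size.

We claim that $\cS(k,B_0)\subset\mathcal J$. If $j\in\cS(k,B_0)$ and $p$ isolates $j$, both computed values have relative error at most $2^{-7}/J$. The argument of their quotient is then within $2^{-7}\pi/J$ of $\pi j/(2J)\in[-\pi/2,\pi/2]$, so rounding returns $j$.

For $j\in\mathcal J$, let $\tilde c_j$ be the median over $p\in\mathcal P$ of the computed values $A_p(j,0)$, taken separately in the real and imaginary parts. Then $|\tilde c_j-c_j|\le4\eta$. Set $\tilde c_j=0$ for all other $j$. By \eqref{eq:tail}, the total error is at most $4\eta(2J+1)+5\cdot2^{-b-5}\le2^{-b-1}$.
\end{IEEEproof}

\section{Rank and Communication}
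\label{app:comm}
\begin{IEEEproof}\textbf{(Theorem~\ref{thm:comm})}
For the first bound, note that $X_1X_2\in I_{2k}$, and let $B=a(2k)+2k+10$. For each $j\in\cS(2k,B)$, Alice sends $\E_{Q_1}\e(j\log X_1/(8k))$ within $2^{-a(2k)-k-4}$. Bob multiplies it by $c_j(2k)$ and by his own corresponding value, and sums over $j$. By \eqref{eq:decay} and \eqref{eq:tail}, the error is less than $2^{-k-1}$, and he announces the result using $\poly(k)$ bits. Lemma~\ref{lem:rank} bounds the number of terms.

For the second bound, let $B=a+2k+6$ and $\cS=\cS(k,B)$, so that $|\cS|\ge R_f(k)$. Give Alice a set $Y_1\subset\cS$ and Bob a set $Y_2\subset\cS$. Deciding whether these sets are disjoint takes $\Omega(|\cS|)$ bits of public-coin communication \cite{KS}. We decide it using protocols for $D_f$.

Let $M=2^{a+B+5}$. The players form the following measures on the grid $M^{-1}\mathbb Z/\mathbb Z$:
\[
\theta_1(u)=\frac1M\sum_{j\in Y_1}c_j^{-1}\e(-ju),\qquad\theta_2(u)=\frac1M\sum_{j\in Y_2}\e(-ju).
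\]
Both satisfy $\|\theta_i\|\le2^{\poly(k)}$. The elements of $\cS$ are distinct modulo $M$, so
\[
\sum_lc_l\hat\theta_1(l)\hat\theta_2(l)=\sum_{j\in Y_1\cap Y_2}\ \sum_{l\equiv j\ (M)}\frac{c_l}{c_j}.
\]
The right side differs from $|Y_1\cap Y_2|$ by at most $2^B\sum_{|l|\ge M/2}|c_l|\le\frac14$.

Apply \eqref{eq:unfold} with $n=2$. Up to an error of $\frac1{16}$, it expresses this quantity as a known linear combination, with bounded coefficients, of $\poly(k)$ numbers $\langle f,\nu_1\circledast\nu_2\rangle$. Here Alice knows $\nu_1$, which absorbs the point mass in \eqref{eq:unfold}, and Bob knows $\nu_2$. Both measures are supported in $I_{\poly(k)}$ and have norm at most $2^{\poly(k)}$. It suffices to find each of these numbers to $\poly(k)$ bits.

Put $\kappa=\delta_2-\delta_1$. By \eqref{eq:sigma}, $\nu_i=\rho_i+\lambda_i\kappa$, where $\rho_i=\int\sigma_x\,d\nu_i$ and $\lambda_i=\int(x-1)\,d\nu_i$. Hence
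\[
\langle f,\nu_1\circledast\nu_2\rangle=\langle f,\rho_1\circledast\rho_2\rangle+\lambda_1\langle f,\kappa\circledast\nu_2\rangle+\lambda_2\langle f,\rho_1\circledast\kappa\rangle.
\]
Each of the last two terms is a number known to Alice times a number known to Bob, so it costs $\poly(k)$ bits.

For the first term, split the coefficients of the ratio laws in $\rho_i$ into the positive and negative parts of their real and imaginary parts. A mixture of ratio laws is a ratio law, so $\rho_i=\sum_{l=0}^3\ii^lm_{i,l}\pi_{i,l}$, with ratio laws $\pi_{i,l}$ supported in $I_{\poly(k)}$ and $0\le m_{i,l}\le2^{\poly(k)}$. The players exchange approximations of the $m_{i,l}$ and run the protocol for $D_f$ on the sixteen pairs $(\pi_{1,l},\pi_{2,l'})$ at precision $\poly(k)$.

Repeating each run $O(\log(k+1))$ times and taking medians makes all runs accurate with probability at least $2/3$. The total cost is $\poly(k)(1+C_f(\poly(k)))$, which proves the bound.
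\end{IEEEproof}

\section{Explicit Criteria and Examples}
\label{app:explicit}
The hypotheses of Propositions~\ref{prop:gevrey} and~\ref{prop:singular} are unaffected by normalizing $f$.

\begin{IEEEproof}\textbf{(Proposition~\ref{prop:gevrey})}
The case $m=0$ shows that $f$ has moderate growth. Let $\sigma'=\max\{\sigma,2\}$. By the Leibniz rule, $\|g_k^{(m)}\|_\infty\le2^{q'}(q')^m(m!)^{\sigma'}$ for all $m$, where $q'=\poly(k)$ is an integer. Integration by parts gives
\[
|c_j|\le2^{q'}\big(q'm^{\sigma'}/|j|\big)^m.
\]
Taking $m=B+q'$, we get $|c_j|\le2^{-B}$ for $|j|\ge2q'(B+q')^{\sigma'}$. Now apply Lemma~\ref{lem:rank}.

In the holomorphic case, $F$ extends to the strip $|\operatorname{Im}t|<\vartheta$ with at most exponential growth. Cauchy's estimates then give the hypothesis with $\sigma=1$.
\end{IEEEproof}

\begin{IEEEproof}\textbf{(Proposition~\ref{prop:singular})}
Let $\Delta_hF(t)=F(t+h)-F(t)$. The function $\psi$ is continuous, smooth away from $0$, and not smooth at $0$. Therefore $\Delta_1^d\psi$ is not smooth at $0$, and in particular it is nonzero at some rational $y$. Since $\Delta_h^d\Pi=0$, the first hypothesis gives a constant $c>0$ with
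\[
|\Delta_h^dF(hy)|\ge ch^\gamma\qquad\text{for all small }h>0.
\]
Fix a rational $t_0\in(0,1)$ such that the second hypothesis holds for $0<|t|\le t_0$.

We reduce from the \#P-hard problem of counting the $z\in\{0,1\}^n$ with $\sum_im_iz_i=T$, for given positive integers $m_i$ and $T$ \cite{Simon}. Let $H=t_0/(2(T+\sum_im_i))$. For $h$ with $(|y|+d)h\le H/2$, put
\[
Z=\sum_{z\in\{0,1\}^n}\Delta_h^dF\Big(hy+H\Big(\sum_im_iz_i-T\Big)\Big).
\]
Each solution contributes $\Delta_h^dF(hy)$. Every other term involves $F$ only on an interval where $H/2\le|t|\le t_0$, so its modulus is at most $h^d(2/H)^C$. Consequently, $Z/\Delta_h^dF(hy)$ differs from the number of solutions by at most
\[
c^{-1}2^n(2/H)^Ch^{d-\gamma}.
\]
This is below $\frac14$ for some $h$ of polynomial bit length.

Finally, $Z$ is the integral of $f$ against the multiplicative convolution of the point mass at $x_0e^{hy-HT}$, of $d$ copies of $\delta_{e^h}-\delta_1$, and of the measures $\delta_1+\delta_{e^{Hm_i}}$. The function $f$ is Lipschitz on the fixed compact interval involved, so we may round the atoms. Lemma~\ref{lem:sim} then computes $Z$ and $\Delta_h^dF(hy)$ to the required precision with an oracle for $\Bern(f)$.
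\end{IEEEproof}

\begin{IEEEproof}\textbf{(Corollary~\ref{cor:semi})}
A continuous semialgebraic function over $\mathbb Q$ grows at most polynomially at $0$ and $\infty$. It is polynomial-time computable by bisection, using a fixed quantifier-free description of its epigraph.

Suppose that $f$ is real analytic. Then it is one branch of an algebraic function. That function has finitely many poles and branch points, so a sufficiently narrow sector around the positive axis contains none off the axis. By the monodromy theorem, $f$ extends to this sector. On a narrower sector it grows at most polynomially at $0$ and $\infty$. Proposition~\ref{prop:gevrey} and Theorem~\ref{thm:alg} now apply.

Otherwise, $f$ fails to be analytic on a finite nonempty set of algebraic points. Let $x_0$ be one of them. On each side of $0$, $F(t)=f(x_0e^t)$ has a convergent Puiseux expansion in $|t|$, and the two expansions are not restrictions of one power series in $t$. Let $\gamma$ be the least exponent at which this fails. It is positive because $F$ is continuous. The common terms of lower order form $\Pi$, and the terms of order $\gamma$ form $\psi$. Termwise differentiation gives the second hypothesis of Proposition~\ref{prop:singular} for any integer $d>\gamma$.
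\end{IEEEproof}

\begin{IEEEproof}\textbf{(Proposition~\ref{prop:examples})}
For $\varepsilon_j\ge0$ with $\sum_{j\ge1}j^2\varepsilon_j\le\frac12$, consider
\[
f(x)=-\ln x+\sum_{j\ge1}\varepsilon_j\big(\cos(j\ln x)-1\big).
\]
With $t=\ln x$, we have $x^2f''(x)=1+\sum_j\varepsilon_j(j\sin jt-j^2\cos jt)\ge0$, so $f$ is convex.

On $[0,2\pi]$ with normalized Lebesgue measure, the kernel $f(e^{u-v})$ is a kernel of rank at most two plus one that has each $\varepsilon_j/2$ as a double eigenvalue. The singular value argument of Lemma~\ref{lem:rank} therefore gives
\begin{equation}
\label{eq:lower}
R_f(k)\ge2\,\big|\{j:\varepsilon_j>2^{1-k}\}\big|-2,\qquad k\ge10.
\end{equation}

For the first item, take $\varepsilon_{2^l}=8^{-l}/2$ for $l\ge1$, and $\varepsilon_j=0$ otherwise. Truncating the series shows that $f$ is polynomial-time computable and that $R_f(k)=O(k)$, so Theorem~\ref{thm:alg} applies. On the other hand, $x^2f''(x)$ is a $C^1$ function minus $\frac12\sum_l2^{-l}\cos(2^lt)$, and this series is nowhere differentiable \cite{Hardy}.

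For the other two items, take $\varepsilon_j=2^{-b_l}/20$ on the block $2^{l-1}\le j<2^l$, where the integers $b_l\ge l^2$ are computable in time $\poly(l)$. Then $\sum j^2\varepsilon_j\le\frac12$ and $f$ is $C^\infty$. To precision $2^{-s}$, only the $O(\sqrt s)$ blocks with $b_l\le2s+O(1)$ matter. Each block is the real part of a geometric sum,
\[
\sum_{2^{l-1}\le j<2^l}x^{\ii j}=x^{\ii2^{l-1}}\prod_{m=0}^{l-2}\big(1+x^{\ii2^m}\big),
\]
so $f$ is polynomial-time computable. By \eqref{eq:lower}, $R_f(b_l+10)\ge2^l-2$.

For the second item, take $b_l=l^2$. Then $R_f(k)\ge2^{\sqrt k-O(1)}$. Pad a Clique instance on $N$ vertices with isolated vertices until it has $N^3$. For large $N$, the condition in the second part of Theorem~\ref{thm:reduction} then holds for every $r\le N$.

For the third item, $\mathrm{FPT}=\#\mathrm{W[P]}$ gives a computable function $G$ and a constant $c$ with the following property \cite{FG}. The accepting inputs of a circuit of size at most $N$, with at most $r\lceil\log N\rceil$ input bits, can be counted in time $G(r)N^c$. Choose a nondecreasing unbounded integer function $\rho\ge1$, computable in time $\poly(l)$, with $G(\rho(l))=O(l)$. Put
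\[
b_l=\max\{l^2,\,2^{\lfloor l/\rho(l)\rfloor}\}.
\]
Since $b_l=2^{o(l)}$, the rank is not polynomially bounded.

On an input of length $s$, the term $-\ln x$ contributes a sum of KL divergences. It remains to add up the numbers $\operatorname{Re}\prod_i\E_{Q_i}X_i^{\ii j}$ over each block with $b_l\le2s+O(1)$. Such a block has $l\le\rho(l)(\log s+O(1))$. After adding $1$, each number is nonnegative, and its first $O(s)$ bits are computed from $j$, up to rounding, by a circuit of size $N=\poly(s)$. Counting the ones in each bit position gives the sum in time $G(\rho(l))\poly(s)=\poly(s)$.
\end{IEEEproof}

\end{document}
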